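\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}_{g,m}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}

\title[Strict log-plurisubharmonicity of extremal length]
{Extremal length functions are $C^2$ and strictly log-subharmonic on holomorphic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the extremal length function of every measured foliation is of
class $C^2$ on Teichm\"uller space, and in general of no class $C^{2,\alpha}$.
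We compute its Levi form at every point. It follows that its logarithm has
positive Laplacian on a dense open subset of every non-constant holomorphic
disk. This sharpens H.~Miyachi's theorem on log-plurisubharmonicity. We also
extend that theorem to weighted multicurves with crossings, provided that no
three of their lifts cross pairwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
Let $\T$ be the Teichm\"uller space of type $(g,m)$. We assume throughout that
$3g-3+m\ge2$. L.~Liu and W.~Su \cite{LS} proved that the extremal length
$\ext_x(F)$ of a measured foliation $F$ is plurisubharmonic in $x$.
H.~Miyachi \cite{Mi1} proved the same for $\log\ext_x(F)$ and $-1/\ext_x(F)$.
He computed the Levi form where the Hubbard--Masur differential $q_{F,x}$ is
generic, and obtained the remaining cases by approximation. Approximation
gives neither strictness nor regularity, and whether extremal length is always
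$C^2$ is recorded as unknown by N.~Sagman \cite[\S2.2]{Sa}. Our first aim is
to settle both matters for all $F$.

\begin{theorem}[Strict log-plurisubharmonicity]\label{thm:main}
Let $F$ be a non-zero measured foliation, and let $\phi\colon\D\to\T$ be a
non-constant holomorphic map.
\begin{enumerate}
\item The function $x\mapsto\ext_x(F)$ is of class $C^2$. Its derivatives of
order at most two are continuous in $(x,F)\in\T\times\MF$.
\item The Laplacian of $\log\ext_{\phi(\lambda)}(F)$ is non-negative, and
positive on a dense open subset of $\D$.
\item The same holds for $-1/\ext_{\phi(\lambda)}(F)$, unless $\phi(\D)$ lies
in the Teichm\"uller disk of some $q_{F,x}$. In that case this function is
harmonic.
\end{enumerate}
\end{theorem}

Parts (2) and (3) rest on a formula valid at every point. For a non-zero $q$ in
the space $\Q_x$ of integrable holomorphic quadratic differentials, put
\[
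\Q_x(q)=\Bigl\{\eta\in\Q_x \Bigm| \int|\eta|^2/|q|<\infty\Bigr\}.
\]
For $v\in T_x\T$, let $\eta_v$ be the element of $\Q_x(q)$ such that
$\langle v,\eta\rangle=\int\eta\,\overline{\eta_v}/|q|$ for all
$\eta\in\Q_x(q)$.

\begin{theorem}[Levi forms]\label{thm:levi}
For $F\ne0$, $x\in\T$ and $q=q_{F,x}$, the Levi form of $\ext(F)$ at $x$ is
\[
\mathcal L[v,\bar v]=2\int\frac{|\eta_v|^2}{|q|}.
\]
Its kernel is the annihilator of $\Q_x(q)$. Its rank is $g$ if $q$ is the
square of an abelian differential. Otherwise the rank is $g-1+o/2$, where $o$
is the number of zeros and poles of odd order. The Levi form of $\log\ext(F)$
has the same kernel, and is positive definite if and only if $q$ is generic.
\end{theorem}

\begin{theorem}[Optimal regularity]\label{thm:sharp}
Suppose that $q_{F,x}$ is not generic, has no zero of order greater than two,
and has order $-1$ or $0$ at each puncture. Then $\ext(F)$ is not of class
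$C^{2,\alpha}$ near $x$ for any $\alpha>0$. Such pairs $(x,F)$ exist for every
$(g,m)$.
\end{theorem}

\subsection{Curves with crossings}
Our second aim is to go beyond simple curves. A \emph{multicurve} is a finite
sum $C=\sum w_i\gamma_i$ of distinct primitive, non-trivial, non-peripheral
classes of closed curves, with weights $w_i>0$. The curves may cross
themselves and each other. Its extremal length is
\[
\ext_x(C)=\sup_\rho\frac{\bigl(\sum w_i\,\ell_\rho(\gamma_i)\bigr)^2}{\int\rho^2},
\]
where $\rho$ runs over Borel conformal metrics and $\ell_\rho(\gamma)$ is the
infimal length in the class $\gamma$. We call $C$ \emph{triangle-free} if no
three lifts of its geodesics to the hyperbolic plane cross pairwise. For
example, the sum of any two simple multicurves is triangle-free.

\begin{theorem}[Triangle-free multicurves]\label{thm:cross}
Let $C$ be triangle-free. For each $x\in\T$ there is $F\in\MF$, possibly zero,
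such that
\begin{equation}\label{eq:support}
\ext_y(C)-\ext_y(F)\ \ge\ \ext_x(C)-\ext_x(F)\ \ge\ 0
\qquad\text{for all }y\in\T.
\end{equation}
Consequently $-1/\ext(C)$ and $\log\ext(C)$ are plurisubharmonic. Moreover,
$\ext(C)$ is locally $C^{1,1}$, and each of its critical points is a global
minimum.
\end{theorem}

We have not been able to decide whether plurisubharmonicity holds for
\emph{all} multicurves. Our proof needs the absence of triangles, most
visibly in Lemma \ref{lem:image}.

\subsection{Horospheres}
By Gardiner's formula \eqref{eq:gardiner}, the $(1,0)$-derivative of $\ext(F)$
is $-q_{F,x}$. Theorems \ref{thm:main} and \ref{thm:levi} therefore give the
following.

\begin{corollary}[Horospheres]
For $F\ne0$, the section $x\mapsto q_{F,x}$ is of class $C^1$. Each level set
of $\ext(F)$ is a pseudoconvex $C^2$ hypersurface which contains no
non-constant holomorphic disk. It is strictly pseudoconvex exactly where
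$q_{F,x}$ is generic.
\end{corollary}

\subsection{Earlier work}
For generic $q$, Theorem \ref{thm:levi} is due to Miyachi \cite{Mi1}, and the
Hermitian form in it was used by D.~Dumas \cite{Du}. For a simple closed
curve, Liu and Su \cite{LS} obtained strictness on a dense open subset of
$\T$. M.~Rees \cite{Re1,Re2} proved that the Teichm\"uller distance is $C^2$
and not $C^{2+\varepsilon}$. Our regularity results are the counterparts for
extremal length, but the proofs do not use hers. For harmonic maps to smooth
targets, plurisubharmonicity of the energy and the kernel of its Levi form are
studied in \cite{Tol,KWZ,Tos}.

In \S\ref{sec:second} we bound extremal length from both sides. The upper
bound uses variations cut off near the zeros, as V.~Markovi\'c, N.~Sagman and
P.~Smillie do in \cite{MSS}. The lower bound comes from Minsky's inequality,
and the point is that the two bounds agree to second order. Section
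\ref{sec:cross} draws on Fuglede's duality \cite{Fu}, Sageev's cube complex
\cite{Sag}, the retraction of a cube onto a median graph \cite{Ba}, and the
use of Hopf differentials in problems of mean distortion \cite{AIMO}.

\section{Notation}

\subsection{Quadratic differentials}
We identify the surface $M_x$ of each $x\in\T$ with a fixed punctured surface
$S$, by a marking which extends to a diffeomorphism of the closed surfaces. A
Beltrami differential $\mu$ on $M_x$ represents a tangent vector $v$, and
$\langle v,q\rangle=\int\mu q$ for $q\in\Q_x$. A differential is
\emph{generic} if its zeros are simple and it has a pole at every puncture.
The vertical foliation of $q$ has transverse measure $|\re\sqrt q|$. For
$F\in\MF$ there is a unique $q_{F,x}\in\Q_x$ with vertical foliation $F$. It
is continuous in $(x,F)$, and $\ext_x(F)=\|q_{F,x}\|=\int|q_{F,x}|$
\cite{HM,Ke,Ga}. Gardiner's formula \cite{Ga} reads
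\begin{equation}\label{eq:gardiner}
d\ext(F)[v]=-2\re\langle v,q_{F,x}\rangle .
\end{equation}

\subsection{The Dirichlet principle}
Minsky's inequality \cite{Min} is
\begin{equation}\label{eq:minsky}
i(F,G)^2\le\ext_x(F)\ext_x(G).
\end{equation}
If $F$ and $G$ are the vertical and horizontal foliations of $q\in\Q_x$, then
$i(F,G)=\|q\|$ and equality holds \cite{GM}. Hence $\ext_x(F)$ is the supremum
of $i(F,\gamma)^2/\ext_x(\gamma)$ over simple closed curves $\gamma$.

For a real $1$-form $\beta=\re(\varphi\,dz)$, the Dirichlet density in the
conformal structure with Beltrami coefficient $\nu$ is
\[
|\beta|_\nu^2=\frac{|\bar\varphi-\nu\varphi|^2}{1-|\nu|^2}.
\]
The next lemma is classical; compare \cite{Ga}.

\begin{lemma}[Dirichlet principle]\label{lem:dir}
Let $f\colon M_y\to M_x$ be continuous, locally $W^{1,2}$, and homotopic to
the identity. Then $\ext_y(F)\le\int_{M_y}|f^*\re\sqrt{q_{F,x}}|^2$.
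\end{lemma}

\begin{proof}
Let $A\subset M_y$ be an annulus with core $\gamma$. The map $f$ is absolutely
continuous on almost every circle of $A$, and the image of such a circle has
transverse measure at least $i(F,\gamma)$. By the Cauchy--Schwarz inequality,
the integral is at least $i(F,\gamma)^2\operatorname{Mod}(A)$. Take the
supremum over $A$, and then over $\gamma$.
\end{proof}

\subsection{Real periods}
Let $Z(q)$ be the set consisting of the zeros of $q$ and the punctures.

\begin{lemma}[Real periods]\label{lem:count}
For $F\ne0$ there is a countable group $P_F\subset\mathbb R$ which contains
$\re\int_c\sqrt{q_{F,x}}$ for every $x$ and every path $c$ joining points of
$Z(q_{F,x})$.
\end{lemma}

\begin{proof}
The leaf space of the lifted foliation is an $\mathbb R$-tree which depends
only on $F$. It is separable, so it has countably many branch points. Let
$P_F$ be generated by the distances between them. Lifts of zeros and punctures
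project to branch points, so the real period of a saddle connection lies in
$P_F$. Any other period is a signed sum of periods of saddle connections.
\end{proof}

\section{The second variation}\label{sec:second}

\subsection{Odd forms}
Fix a non-zero $q=q_{F,x}$, and put $Z=Z(q)$ and $M^\circ=M_x\setminus Z$. Let
$\omega=\sqrt q$ on the double cover of $M^\circ$ defined by $q$; this cover
may be disconnected. A function or form on the cover is \emph{odd} if the
covering involution changes its sign. Products of two odd objects descend, and
we integrate them over $M_x$.

Let $H$ be the Hilbert space of odd $L^2$ forms of type $(1,0)$, with inner
product $(\varphi,\psi)=\int\varphi\bar\psi$. Its subspace of holomorphic
forms is $\mathcal O=\{\eta/\omega\mid\eta\in\Q_x(q)\}$. These forms extend
holomorphically to the closed branched cover. Let $\mathcal U$ be the space of
smooth real odd functions with compact support over $M^\circ$, and let
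$\mathcal D\subset H$ be the closure of $\partial\mathcal U$. By Weyl's lemma
and Stokes' theorem,
\[
H=\mathcal O\oplus\mathcal D\oplus i\mathcal D,
\]
and the sum is orthogonal for $\re(\cdot,\cdot)$.

Points have zero capacity, so $\partial\chi\in\mathcal D$ for every smooth
real odd function $\chi$ on the closed cover. Let $\mathcal C$ be the space of
smooth $\psi\in H$ with compact support over $M^\circ$ for which $\im\psi$ is
closed. It is orthogonal to $\mathcal D$ and contains $i\partial\mathcal U$.
If $\psi\in\mathcal O$, then $\im\psi=d\chi$ near $Z$ for some $\chi$ as
above, and $\psi-2i\partial\chi\in\mathcal C$. Hence $\mathcal C$ is dense in
$\mathcal O\oplus i\mathcal D$.

For a Beltrami differential $\mu$, write $\overline{\mu\omega}=\xi_0+\xi_1+\xi_2$
according to the three summands, and put
\begin{align*}
B_q(\mu)&=2\bigl(\|\xi_0\|^2-\|\xi_1\|^2+\|\xi_2\|^2\bigr),\\
b_q(\mu,\psi)&=\|\psi\|^2+2\|\mu\omega\|^2-4\re(\psi,\overline{\mu\omega}).
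\end{align*}
Completing the square in $\psi$ gives
\begin{equation}\label{eq:minmax}
B_q(\mu)=\inf_{u\in\mathcal U}b_q(\mu,2\partial u)
=\sup_{\psi\in\mathcal C}\bigl(-b_q(-\mu,\psi)\bigr).
\end{equation}

\subsection{Expansion to second order}
Let $\chi$ be a smooth real odd function which is locally constant near $Z$.
For small real $t$, the local primitives of $\omega+t\,d\chi$ define a flat
structure. Let $F_t$ be its vertical foliation. The main case is $\chi=0$,
where $F_t=F$; the general case is needed in \S\ref{sec:sharp}.

\begin{proposition}[Second variation]\label{prop:exp}
Let $\mu_t=t\mu+o(t)$ in $L^\infty$, and let $y_t\in\T$ be the point defined
by $\mu_t$. Then
\[
\ext_{y_t}(F_t)=\|q\|-2\re\int\mu_tq+t^2B_q(\mu)+o(t^2).
\]
\end{proposition}

\begin{proof}
Put $D_\nu(\varphi)=\int|\re\varphi|_\nu^2$. For $\psi\in H$, direct expansion
gives
\begin{equation}\label{eq:D}
D_{\pm\mu_t}(\omega+t\psi)=\|q\|+2t\re(\psi,\omega)\mp2\re\int\mu_tq
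+t^2b_q(\pm\mu,\psi)+o(t^2).
\end{equation}
Fix $u\in\mathcal U$ and $\psi\in\mathcal C$. The closed odd form
\[
\re\omega+t\,d(\chi+u)+i\im(\omega+t\psi)
\]
equals $\omega$ near $Z$, and has positive Jacobian on $M^\circ$ for small
$t$. It therefore defines a quadratic differential on some marked Riemann
surface. Its vertical foliation is $F_t$. Indeed, the forms
$\alpha_r=\re\omega+t\,d\chi+rt\,du$, $0\le r\le1$, have no zeros on
$M^\circ$, and they are related by the flow of compactly supported vector
fields $V_r$ with $\alpha_r(V_r)=-tu$. Let $G_t$ be its horizontal foliation.
Then $i(F_t,G_t)$ is the area, so Stokes' theorem gives
\[
i(F_t,G_t)=\int\re\omega\wedge\im(\omega+t\psi)=\|q\|+t\re(\psi,\omega).
\]
By Lemma \ref{lem:dir},
\[
\ext_{y_t}(F_t)\le D_{\mu_t}\bigl(\omega+2t\,\partial(\chi+u)\bigr),\qquad
\ext_{y_t}(G_t)\le D_{-\mu_t}(\omega+t\psi).
\]
Also $\ext_{y_t}(F_t)\ge2i(F_t,G_t)-\ext_{y_t}(G_t)$ by \eqref{eq:minsky}.
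Since $\partial(\chi+u)\in\mathcal D$ is orthogonal to $\omega$, we obtain
from \eqref{eq:D}
\[
-b_q(-\mu,\psi)+o(1)\le
\frac{\ext_{y_t}(F_t)-\|q\|+2\re\int\mu_tq}{t^2}
\le b_q\bigl(\mu,2\partial(\chi+u)\bigr)+o(1).
\]
The forms $\partial(\chi+u)$ are dense in $\mathcal D$, so \eqref{eq:minmax}
finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}\label{subsec:chart}
Choose smooth, compactly supported Beltrami differentials $\mu_j$ representing
a basis of $T_x\T$. Then $s\mapsto\mu(s)=\sum s_j\mu_j$ defines a holomorphic
chart. Relative to the surface $M_s$, the point $s+tv$ has Beltrami
coefficient $t\mu+t^2\mu'+O(t^3)$. Here $\mu$ is linear and $\mu'$ is real
quadratic in $v$, and both depend continuously on $s$. By Proposition
\ref{prop:exp}, the function $t\mapsto\ext_{s+tv}(F)$ has an expansion to
second order at $t=0$. The coefficient of $t^2$ is the quadratic form
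\[
A_{s,F}(v)=B_q(\mu)-2\re\int\mu'q,\qquad q=q_{F,s}.
\]

We claim that $A_{s,F}(v)$ is continuous in $(s,F)$. At $F=0$ this follows
from the bound $A_{s,F}(v)=O(\|q\|)$. Suppose that $(s_n,F_n)\to(s,F)$ with
$F\ne0$. Then $q_{F_n,s_n}\to q$ locally uniformly on $S$. Over a compact
subset of $M^\circ$ the double covers are canonically identified for large
$n$. So a given function $u\in\mathcal U$, or a given closed form $\im\psi$
with $\psi\in\mathcal C$, is also admissible for $q_{F_n,s_n}$, and the
corresponding values of $b$ converge. The first formula in \eqref{eq:minmax}
now gives upper semicontinuity, and the second gives lower semicontinuity.

On each real line in the chart, the continuous function $\ext(F)$ thus has the
continuous symmetric second derivative $2A$. By Schwarz's theorem it is $C^2$
on that line, with second derivative $2A$. By polarization, all its
distributional second derivatives are continuous. Hence it is $C^2$, with
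Hessian $2A_{s,F}$. The first derivative is jointly continuous by
\eqref{eq:gardiner}. \qed

\section{Levi forms and strict plurisubharmonicity}

\subsection{Proof of Theorem \ref{thm:levi}}
Let $\mu$ represent $v$. Replacing $\mu$ by $i\mu$ multiplies
$\overline{\mu\omega}$ by $-i$. This interchanges $\|\xi_1\|$ and $\|\xi_2\|$,
so that
\[
\mathcal L[v,\bar v]=\tfrac12\bigl(B_q(\mu)+B_q(i\mu)\bigr)=2\|\xi_0\|^2 .
\]
For $\eta\in\Q_x(q)$ we have
$\langle v,\eta\rangle=(\eta/\omega,\overline{\mu\omega})=(\eta/\omega,\xi_0)$.
Hence $\xi_0=\eta_v/\omega$. This proves the formula and identifies the
kernel.

The rank is $\dim\mathcal O$, the dimension of the space of odd holomorphic
$1$-forms on the closed cover. It is $g$ if the cover is disconnected, and
$g-1+o/2$ otherwise, by the Riemann--Hurwitz formula. Now $o\le4g-4+2m$, with
equality exactly when $q$ is generic, and $g<3g-3+m$. So the rank is full
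exactly when $q$ is generic.

Write $E=\ext(F)$. By \eqref{eq:gardiner},
$\partial E[v]=-\int q\,\overline{\eta_v}/|q|$. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:CS}
2|\partial E[v]|^2\le E\,\mathcal L[v,\bar v],
\quad\text{with equality if and only if }\eta_v\in\mathbb Cq .
\end{equation}
The Levi forms of $\log E$ and $-1/E$ are
\[
\frac{E\mathcal L-|\partial E|^2}{E^2}\qquad\text{and}\qquad
\frac{E\mathcal L-2|\partial E|^2}{E^3}.
\]
The first lies between $\mathcal L/2E$ and $\mathcal L/E$, so it has the same
kernel as $\mathcal L$. The second is non-negative. \qed

\subsection{Proof of Theorem \ref{thm:main}(2) and (3)}
On the Teichm\"uller disk of $q_{F,x}$, a computation in flat coordinates
shows that $1/E$ is a constant multiple of $\im\tau$, for a suitable
uniformizing parameter $\tau\in\HH$. There $-1/E$ is harmonic and $\log E$ has
positive Laplacian.

Conversely, suppose that $-1/E\circ\phi$ is harmonic on a disk $U\subset\D$.
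We show that $\phi(\D)$ lies in such a Teichm\"uller disk. Put
$q_\lambda=q_{F,\phi(\lambda)}$ and $v=\phi'(\lambda)$. Since
$q_\lambda=-\partial E$, this is a $C^1$ section of a holomorphic vector
bundle over $U$. Polarizing Theorem \ref{thm:levi}, we get
\[
\langle w,\partial_{\bar\lambda}q_\lambda\rangle=-\mathcal L[w,\bar v]
=-2\langle w,\eta_v\rangle
\]
for every tangent vector $w$. By \eqref{eq:CS},
$\partial_{\bar\lambda}q_\lambda\in\mathbb Cq_\lambda$. After shrinking $U$,
we may therefore write $q_\lambda=c(\lambda)^2\hat q_\lambda$, where
$\hat q_\lambda$ is holomorphic in $\lambda$ and $c$ is $C^1$ without zeros.

Replace $U$ by a smaller disk on which the zeros and poles of $\hat q_\lambda$
have constant orders, and on which a triangulation by saddle connections
persists. The periods of $\sqrt{\hat q_\lambda}$ along the edges form a
holomorphic vector $p(\lambda)$. By Lemma \ref{lem:count}, the continuous
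vector $\re(cp)$ takes countably many values, so it is constant. Applying
$\partial_{\bar\lambda}$ to $cp+\bar c\bar p$, we find that $p'$ lies in the
complex span of $p$ and $\bar p$. Hence the real plane spanned by $\re p$ and
$\im p$ does not depend on $\lambda$.

It follows that, for any $\lambda_0,\lambda\in U$, a single element of
$GL_2^+(\mathbb R)$ carries the triangles of $q_{\lambda_0}$ to those of
$q_\lambda$. Thus $\phi(U)$ lies in the Teichm\"uller disk of $q_{\lambda_0}$.
That disk is a closed complex submanifold, so it contains $\phi(\D)$. As the
Laplacian is continuous and non-negative, this proves (3).

If $\log E\circ\phi$ is harmonic on an open set, then
$\mathcal L[v,\bar v]=0$ there, and $-1/E\circ\phi$ is harmonic there too. So
$\phi(\D)$ lies in a Teichm\"uller disk as above. But then the Laplacian of
$\log E\circ\phi$ is positive wherever $\phi'\ne0$. This contradiction proves
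(2). \qed

\section{Optimality of the regularity}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $m=0$, an example is the square of an abelian differential with simple
zeros. For $m\ge1$, add a puncture at a regular point of a generic
differential of type $(g,m-1)$, or of $dz^2$ if $(g,m)=(1,2)$.

Let $q=q_{F,x}$ satisfy the hypothesis. Some $p\in Z$ has even order, and $Z$
has at least two points. Choose a saddle connection $\sigma$ from $p$ to
another point of $Z$. Let $\chi$ be $\pm1$ near the two preimages of $p$ and
zero near the rest of $Z$. The form $\omega+t\,d\chi$ defines a point $x_t$
and a differential $\tilde q_t=q_{F_t,x_t}$. These depend real analytically on
$t$, since $\tilde q_t$ moves along a line in period coordinates. With a
suitable sign of $\chi$,
\begin{equation}\label{eq:shift}
\int_\sigma\sqrt{\tilde q_t}=\int_\sigma\sqrt q+t .
\end{equation}

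Put $q_t=q_{F,x_t}$. We first show that $q_t-\tilde q_t=o(t)$. In the chart of
\S\ref{subsec:chart}, let $R_t(s)=\ext_s(F_t)-\ext_s(F)$. The expansion in
Proposition \ref{prop:exp} does not depend on $\chi$, so $R_t(tv)=o(t^2)$ for
each fixed $v$, including $v=0$. The Hessian of $R_t$ tends to zero uniformly
near the origin, by Theorem \ref{thm:main}(1). Taylor's formula gives
$dR_t=o(t)$ at the origin, and hence at $x_t$. By \eqref{eq:gardiner}, this is
the assertion.

Suppose now that $\ext(F)$ is $C^{2,\alpha}$ near $x$, where $0<\alpha<1$.
Then $t\mapsto q_t$ is $C^{1,\alpha}$, so $\|q_t-\tilde q_t\|=O(\delta)$ with
$\delta=|t|^{1+\alpha}$. Near a point of $Z$ we have $\tilde q_t=z^ndz^2$ in a
fixed coordinate, and
\[
q_t/\tilde q_t=1+O(\delta|z|^{-e}).
\]
Here $e=n\in\{1,2\}$ at a zero, and $e=n+1\in\{0,1\}$ at a puncture. If
$e\ge1$, the nearby points of $Z(q_t)$ lie in a disk of radius a fixed large
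multiple of $\delta^{1/e}$. Segments in this disk have length $O(\delta)$ for
both flat metrics. Outside it, and everywhere near the point if $e=0$, we have
$\sqrt{q_t}-\sqrt{\tilde q_t}=O(\delta/|z|)\,dz$. Move the ends of $\sigma$
within these disks to points of $Z(q_t)$, and let $a(t)$ be the real period of
$\sqrt{q_t}$ along the resulting path. By \eqref{eq:shift},
\begin{equation}\label{eq:a}
a(t)=a(0)+t+O\bigl(\delta\log(1/\delta)\bigr)=a(0)+t+o(t).
\end{equation}

Each point of $Z$ splits into at most two points of $Z(q_t)$. The absolute
value of the real period between the two is continuous in $t$, and vanishes
when they coincide. By Lemma \ref{lem:count} it is identically zero. Hence
$a(t)$ does not depend on the choices made near the ends of $\sigma$, and is
continuous in $t$. By Lemma \ref{lem:count} again it is constant, which
contradicts \eqref{eq:a}.
\end{proof}

\section{Triangle-free multicurves}\label{sec:cross}

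\subsection{Thickening the curves}
Fix a complete hyperbolic structure $S=\HH/\Gamma$ of finite area. By a
\emph{line} we mean a lift of a geodesic of $C$. The letters $a,b$ denote
closed half-planes bounded by lines, $a^*$ is the half-plane opposite to $a$,
and $w_a$ is the weight of $\partial a$.

Choose thin closed tubes $N_\ell$ of equal width about the lines $\ell$. We
may assume that two tubes meet only if their lines cross, and that they then
meet in a rectangle on which the two signed distances are coordinates. No
three tubes meet. The tubes cut $\HH$ into rectangles, strips and
complementary regions, which we take to be closed. These \emph{pieces}
correspond to the vertices, edges and faces of the arrangement of lines.

Let $u_a\colon\HH\to[0,w_a]$ be the continuous function which is $0$ on
$a^*\setminus N_{\partial a}$, is $w_a$ on $a\setminus N_{\partial a}$, and is
affine in the signed distance on $N_{\partial a}$. Put $u=(u_a)_a$. Near any
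point, at most two lines have non-constant functions $u_a$. Their
differentials define measurable covector fields $\beta_1,\beta_2$ on $S$, up
to sign and order. For a continuous, locally $W^{1,2}$ map
$h\colon M_y\to S$, put
\[
\mathcal E_y(h)=\int_{M_y}\bigl(|h^*\beta_1|+|h^*\beta_2|\bigr)^2 .
\]
If $h$ is quasiconformal and homotopic to the identity, the level curves of
$u_a\circ h$ project to curves in the class of $\partial a$. Integrating their
$\rho$-lengths over the levels, and using the Cauchy--Schwarz inequality, we
get
\begin{equation}\label{eq:upper}
\ext_y(C)\le\mathcal E_y(h).
\end{equation}

Let $\mathcal I$ be the set of families $\zeta=(\zeta_a)$ with $\zeta_a\ge0$
and $\zeta_a+\zeta_{a^*}=w_a$ which differ from a point of $u(\HH)$ in only
finitely many coordinates. We give it the $\ell^1$ metric, counting each line
once. Put
\[
\mathcal K=\{\zeta\in\mathcal I\mid \zeta_a\zeta_b=0\text{ whenever }a\cap b=\emptyset\}.
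\]

\begin{lemma}[The image of $u$]\label{lem:image}
We have $u(\HH)=\mathcal K$.
\end{lemma}

\begin{proof}
Clearly $u(\HH)\subset\mathcal K$. Let $\zeta\in\mathcal K$. The half-planes
$a$ with $\zeta_a>0$ meet pairwise. Any three of them have a common point.
Indeed, two of the three boundary lines do not cross, so these two half-planes
are nested or cover $\HH$; in the second case use that the third is connected.

All but finitely many of our half-planes contain a given point. We add the
others one at a time. Let $D\ne\emptyset$ be the intersection so far, and
suppose that the next half-plane $b$ misses $D$. The arrangement is locally
finite and $\partial b$ covers a closed curve, so some $p\in D$ is nearest to
$b$. At most two of the half-planes defining $D$ have $p$ on their boundary.
By convexity, $p$ is also nearest to $b$ in their intersection. So that
intersection misses $b$, a contradiction.

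Hence all these half-planes have a common point. The piece corresponding to
the vertex, edge or face through that point contains a preimage of $\zeta$.
\end{proof}

\subsection{Maps of nearly minimal energy}
Take finitely many smooth vector fields which span the tangent plane at each
point of $S$, and which are constant complex multiples of $z\,\partial_z$ near
each puncture. Let $\varphi_\tau$ be the time-one flow of their linear
combination with coefficients $\tau$. For $\tau$ in a small ball,
$\tau\mapsto\varphi_\tau(p)$ is a submersion for each $p\in S$. We write
$\mathbb E$ for the average against a smooth probability density supported in
a sufficiently small ball.

\begin{lemma}[Competitors]\label{lem:comp}
Let $y\in\T$ and $\varepsilon>0$. There are a constant $A$ and a locally
Lipschitz surjection $h\colon M_y\to S$, homotopic to the identity, such that
the maps $h_\tau=\varphi_\tau\circ h$ satisfy
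\[
\mathcal E_y(h_\tau)\le\ext_y(C)+\varepsilon,\qquad
\mathbb E\int_{M_y}|h_\tau^*\beta|^2\le A\int_S|\beta|^2
\]
for all small $\tau$ and all measurable covector fields $\beta$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the convex set of equivariant, locally Lipschitz maps
$v\colon\HH\to\mathcal I$ such that each $v_a-u_a$ has compact support modulo
the stabilizer of $a$. Put $\rho_v=\sum|\nabla v_a|$, with one term for each
line and with gradients taken on $M_y$. Let $e=\inf_{\mathcal V}\|\rho_v\|_2$.

\emph{Step 1: $e^2\le\ext_y(C)$.} The $L^2$ metrics which dominate some
$\rho_v$ form a convex set. The element $\rho$ of least norm in its closure
satisfies $\|\rho\|_2=e$, and $\int\rho\rho_v\ge e^2$ for all
$v\in\mathcal V$. The metric
$\hat\rho=\mathbb E\,[\rho\circ\varphi_\tau\cdot\|D\varphi_\tau\|]$ is
continuous. It satisfies $\|\hat\rho\|_2\le(1+o(1))e$ as the ball shrinks.
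Since $\mathcal V$ is invariant under the maps $\varphi_\tau$, we still have
$\int\hat\rho\rho_v\ge e^2$.

Take a smooth, nearly $\hat\rho$-shortest curve in each class $\gamma_i$. Its
lift to the annular cover contains an essential simple loop. Let $v_a$ pass
from $0$ to $w_a$ across a thin collar of that loop. As the collars shrink, we
obtain $\sum w_i\ell_{\hat\rho}(\gamma_i)\ge e^2$. This proves Step 1.

\emph{Step 2: we may assume that $v$ takes values in $\mathcal K$.} For each
unordered pair of disjoint half-planes $a,b$, consider the vector field
\[
\dot\zeta_a=\dot\zeta_b=-\zeta_a\zeta_b,\qquad
\dot\zeta_{a^*}=\dot\zeta_{b^*}=\zeta_a\zeta_b
\]
on $\mathcal I$, and take the sum of these fields. For a closed disk
$B\subset\HH$, the set where $\zeta_a=0$ for all $a$ missing $B$ is a
finite-dimensional cube. Only finitely many of the fields are non-zero on it,
and the flow preserves it in forward time. In the coordinates
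$(\zeta_a,\zeta_b)$, the Jacobian matrix of one field has columns
$-\zeta_b(1,1)^T$ and $-\zeta_a(1,1)^T$. In each column, the diagonal entry
plus the modulus of the other entry is zero. So the flow does not increase
$\ell^1$ distances.

Let $\theta(a)$ be the visual measure of $a$ from a fixed point, with
$\theta(a)+\theta(a^*)=1$. The bounded function $\sum\theta(a)\zeta_a$, summed
over the $a$ whose boundary meets $B$, has derivative
$\sum2(1-\theta(a)-\theta(b))\zeta_a\zeta_b$ along the flow. The coefficients
are positive. So each product $\zeta_a\zeta_b$ is integrable in time, and each
trajectory converges to a point of $\mathcal K$. The limit map is an
equivariant $1$-Lipschitz retraction $\mathcal I\to\mathcal K$ which preserves
the above cubes. Composing with it preserves $\mathcal V$. It does not
increase $\rho_v$, because
$\rho_v=\frac14\int_0^{2\pi}\|\partial_{e^{it}}v\|_{\ell^1}\,dt$.

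\emph{Step 3: lifting to $S$.} Let $v\in\mathcal V$ take values in
$\mathcal K$, and let $r>0$ be small. Compose each $v_a$ with the function
which maps $[r,w_a-r]$ affinely onto $[0,w_a]$ and is locally constant
elsewhere. The resulting map $v'$ takes values in $\mathcal K$, and
$\rho_{v'}\le(1+O(r))\rho_v$. For $\ell=\partial a$ put
$B_\ell=\{r\le v_a\le w_a-r\}$. Two of these closed sets meet only if their
lines cross.

Using Lemma \ref{lem:image}, we construct an equivariant map $h$ with
$u\circ h=v'$. On $B_\ell\cap B_{\ell'}$, the value of $v'$ determines a
unique point of $N_\ell\cap N_{\ell'}$. On the rest of $B_\ell$, the
coordinates belonging to the other lines are locally constant and select a
strip of $N_\ell$. The transverse coordinate of $h$ in this strip is
prescribed by $v'$, and we extend the longitudinal one from the boundary
values already defined. Outside all the $B_\ell$, the map $v'$ is locally
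constant and selects a complementary region. We extend $h$ into that region,
taking $h$ to be the identity near the punctures.

These extensions can be made equivariant and locally Lipschitz. Indeed,
Lipschitz maps to $\HH$ extend locally, and local extensions can be glued by
barycenters. Moreover each longitudinal interval and each region is a
Lipschitz retract of $\HH$, equivariantly for its stabilizer. The map
$h\colon M_y\to S$ so obtained is homotopic to the identity and equals it near
the punctures, so it is surjective. Its energy $\|\rho_{v'}\|_2^2$ can be made
less than $\ext_y(C)+\varepsilon$.

\emph{Step 4: averaging.} Each $u_a$ is a truncation of a smooth function, and
truncation is continuous in $W^{1,2}$. So
$\mathcal E_y(h_\tau)\to\mathcal E_y(h)$ as $\tau\to0$. For $z$ in a compact
set, $Dh_\tau(z)$ is bounded and the distribution of $h_\tau(z)$ has uniformly
bounded density. Near the punctures, the maps $h_\tau$ are uniformly
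quasiconformal embeddings. These two facts give the constant $A$.
\end{proof}

\subsection{A pointwise inequality}

\begin{lemma}\label{lem:point}
For row vectors $\beta_1,\beta_2,\beta_3,\kappa\in\mathbb R^2$ and real
$2\times2$ matrices $L$, put
\[
\Psi(L)=(|\beta_1L|+|\beta_2L|)^2+|\beta_3L|^2-|\kappa L|^2 .
\]
If the identity $I$ is a critical point of $\Psi$ on $SL_2(\mathbb R)$, then
$\Psi(I)\ge0$, and $\Psi(L)\ge\Psi(I)\,|\det L|$ for all $L$.
\end{lemma}

\begin{proof}
Let $\vartheta\in[0,\pi]$ be the angle between $\beta_1$ and $\beta_2$, chosen
arbitrarily if one of them vanishes. Then
\[
|\beta_1L|\,|\beta_2L|\ge\cos\vartheta\,\langle\beta_1L,\beta_2L\rangle
+\sin\vartheta\,|\det(\beta_1,\beta_2)|\,|\det L|,
\]
with equality at $I$. Hence
$\Psi(L)\ge\operatorname{tr}(L^TPL)+c\,|\det L|$, with equality at $I$. Here
$c\ge0$, and $P+\kappa^T\kappa$ is symmetric and positive semi-definite. It
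follows that $\operatorname{tr}(L^TPL)$ is also critical at $I$ on
$SL_2(\mathbb R)$, so $P=pI$ for some real $p$. Testing on a vector orthogonal
to $\kappa$ gives $p\ge0$. Finally,
$\operatorname{tr}(L^TL)\ge2|\det L|$, with equality at $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cross}}
Let $K=(1+k)/(1-k)$ exceed the dilatation of the Teichm\"uller map from $S$ to
$M_x$. The $K$-quasiconformal maps $M_x\to S$ homotopic to the identity form a
compact family, on which $\mathcal E_x$ is lower semicontinuous by convexity.
Let $E_K$ be the minimum, let $f\colon S\to M_x$ be the inverse of a
minimizer, and let $\mu$ be the Beltrami coefficient of $f$. Thus $\mu$
minimizes
\[
\int_S\Phi(\nu),\qquad\Phi(\nu)=(|\beta_1|_\nu+|\beta_2|_\nu)^2,
\]
among all $\nu$ with $\|\nu\|_\infty\le k$ which represent $x$.

We apply the multiplier rule for a $C^1$ function on a convex set with
finitely many $C^1$ equality constraints \cite{IT}. It gives $t\ge0$ and
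$q_K\in\Q_x$, not both zero, with the following property. Put
$\kappa=f^*\re\sqrt{q_K}$, and note that the differential of
$\int|\kappa|_\nu^2$ at $\nu=\mu$ is the pull-back of the covector
$-2\re\langle\cdot,q_K\rangle$. Then $\int(t\Phi(\nu)-|\kappa|_\nu^2)$ has
non-negative derivative at $\mu$ towards every $\nu$ with
$\|\nu\|_\infty\le k$. So at almost every point, either the gradient of
$t\Phi(\nu)-|\kappa|^2_\nu$ at $\mu$ vanishes, or $|\mu|=k$ and the gradient
is an inward normal to the disk $|\nu|\le k$.

If $|\mu|=k$ and $\beta=\re(\varphi\,dz)$ with $\mu\varphi=-k\bar\varphi$,
then the gradient of $|\beta|_\nu^2$ at $\mu$ is an outward normal, and
$|\beta|_\mu^2=K|\beta|_0^2$. We can therefore choose a covector field
$\beta_3\in L^2$ such that, almost everywhere,
\begin{equation}\label{eq:crit}
t\Phi(\nu)+|\beta_3|_\nu^2-|\kappa|_\nu^2\ \text{ is critical at }\nu=\mu,
\qquad|\beta_3|^2_\mu=K|\beta_3|_0^2 .
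\end{equation}
If $t=0$, then $\kappa=\pm\beta_3$, and $f^{-1}$ is a Teichm\"uller map of
dilatation $K$. This is excluded by the choice of $K$, so we may take $t=1$.

Let $F_K$ be the vertical foliation of $q_K$, and put
$b_K=\int|\beta_3|_\mu^2$. By \eqref{eq:crit}, Lemma \ref{lem:point} applies
in almost every tangent plane of $S$, with the conformal structure $\mu$. So
the density $c=\Phi(\mu)+|\beta_3|_\mu^2-|\kappa|_\mu^2$ is non-negative, and
\begin{equation}\label{eq:c}
\int_Sc=E_K+b_K-\ext_x(F_K)\ge0 .
\end{equation}

Fix $y$ and $\varepsilon$, and take $h_\tau$ and $A$ from Lemma
\ref{lem:comp}. By Fubini's theorem, for almost every $\tau$ the preimage
under $h_\tau$ of a given null set is null. Approximating $f$ by smooth maps
and using the averaged bound in Lemma \ref{lem:comp}, we also see that
$f\circ h_\tau$ is locally $W^{1,2}$ and obeys the chain rule for almost every
$\tau$. Apply Lemma \ref{lem:point} to $L=Dh_\tau$ and integrate over $M_y$.
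Since $h_\tau$ is surjective, the area formula and Lemma \ref{lem:dir} give
\[
\mathcal E_y(h_\tau)+\int|h_\tau^*\beta_3|^2
\ge\int|h_\tau^*\kappa|^2+\int_Sc
\ge\ext_y(F_K)+\int_Sc .
\]
The average over $\tau$ of the second term on the left is at most $Ab_K/K$.
Hence, for $K\ge2A$,
\begin{equation}\label{eq:key}
\ext_y(C)+\varepsilon\ge\ext_y(F_K)-\ext_x(F_K)+E_K+\tfrac12b_K .
\end{equation}

Take $y=x$ first. Since $E_K\ge\ext_x(C)$ by \eqref{eq:upper}, we find that
$E_K\to\ext_x(C)$ and $b_K\to0$ as $K\to\infty$. By \eqref{eq:c}, a sequence
of the $F_K$ converges to some $F$ with $\ext_x(F)\le\ext_x(C)$. Passing to
the limit in \eqref{eq:key} proves \eqref{eq:support}.

Thus $\ext(C)$ is the supremum of functions $c_0+\ext(F)$ with constants
$c_0\ge0$, and at each point it is attained. By \eqref{eq:CS}, each
$-1/(c_0+\ext(F))$ is plurisubharmonic. The function $\ext(C)$ is positive,
and it is continuous because extremal length is quasi-invariant. Hence
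$-1/\ext(C)$ is plurisubharmonic. So is $\log\ext(C)$, which is a convex
increasing function of it.

Locally the supporting foliations stay in a compact set, so $\ext(C)$ is
locally semiconvex by Theorem \ref{thm:main}(1). We have also shown that
$\ext_y(C)$ is the infimum of $\mathcal E_y(h)$ over quasiconformal $h$
homotopic to the identity. In the chart of \S\ref{subsec:chart}, it is
therefore the infimum of the functions
\[
s\mapsto\int\bigl(|h^*\beta_1|_{\mu(s)}+|h^*\beta_2|_{\mu(s)}\bigr)^2 .
\]
Their second derivatives are bounded by a fixed multiple of their values, so
$\ext(C)$ is locally semiconcave. Hence it is locally $C^{1,1}$. At a critical
point, \eqref{eq:support} and \eqref{eq:gardiner} force $F=0$, and then
\eqref{eq:support} says that the point is a global minimum. \qed

\end{document}
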